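\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Lt}{(\!(t)\!)}
\newcommand{\Pt}{[\![t]\!]}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spe}{sp}

\title[Differential operators in positive characteristic]{Automatic continuity of differential operators in positive characteristic}
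\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a commutative, noetherian Banach algebra over a nonarchimedean field $K$ of characteristic $p>0$. We determine when all $K$-linear differential operators between finitely generated $A$-modules are continuous. If $[K:K^p]<\infty$, if $A$ has a countable dense subset, or if $A$ is affinoid in the sense of Berkovich, this happens exactly when $\Omega_{(A/\mm)/K}$ has finite dimension for every maximal ideal $\mm$. In general a closedness condition has to be added, and we show that no condition on the underlying $K$-algebra can replace it.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nonarchimedean field, always assumed complete and non-trivially valued, and let $A$ be a commutative, noetherian Banach $K$-algebra. Finitely generated $A$-modules have canonical Banach topologies, so it makes sense to ask whether the $K$-linear differential operators between them are continuous. F.~R\k{a}czka \cite[Question 1.1]{Raczka} asked for an algebraic description of the algebras $A$ for which they all are. He proved that in characteristic zero these are the algebras with $[A/\mm:K]<\infty$ for all maximal ideals $\mm$. He also showed that in positive characteristic this condition is sufficient but not necessary, and left the following open \cite[Example 10.5]{Raczka}.

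\begin{ques}\label{Question}
What is the criterion for automatic continuity of differential operators when $K$ has characteristic $p>0$?
\end{ques}

\noindent
We answer this question for all $K$ and $A$. From now on $\operatorname{char}K=p>0$. The answer is simplest under the following assumption.

\begin{ass}\label{Assumption}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $[K:K^p]<\infty$;
\item[(b)] $A$ has a countable dense subset;
\item[(c)] $K$ has a countable dense subset, and for every maximal ideal $\mm\subset A$ the norm of $A/\mm$ is equivalent to a multiplicative one;
\item[(d)] $A$ is $K$-affinoid in the sense of Berkovich.
\end{enumerate}
\end{ass}

\begin{thm}\label{Main1}
Under Assumption \ref{Assumption} the following are equivalent:
\begin{enumerate}
\item All $K$-linear differential operators between finitely generated $A$-modules are continuous.
\item For every maximal ideal $\mm\subset A$, all $K$-linear derivations of $A/\mm$ are continuous.
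\item For every maximal ideal $\mm\subset A$, the $A/\mm$-vector space $\Omega_{(A/\mm)/K}$ of K\"ahler differentials has finite dimension.
\end{enumerate}
In case \textnormal{(a)}, condition \textnormal{(3)} says that $[A/\mm:(A/\mm)^p]<\infty$ for every $\mm$.
\end{thm}

\noindent
We deduce this from a statement about a single pair of modules.

\begin{thm}\label{Main2}
Let $M,N$ be finitely generated $A$-modules. Under Assumption \ref{Assumption} the following are equivalent:
\begin{enumerate}
\item Some $K$-linear differential operator $M\to N$ is discontinuous.
\item Some $K$-linear differential operator $M\to N$ of order one is discontinuous.
\item Some maximal ideal $\mm\in\Supp(M)\cap\Ass_A(N)$ satisfies $\dim\Omega_{(A/\mm)/K}=\infty$.
\end{enumerate}
The implications \textnormal{(3)$\implies$(2)$\implies$(1)} hold without the assumption.
\end{thm}

\begin{ex}
Case (a) covers every noetherian Banach algebra over a local field or a perfect nonarchimedean field of characteristic $p$. Case (d) puts no restriction on $K$.
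\end{ex}

In characteristic zero, condition (3) of Theorem \ref{Main1} is equivalent to R\k{a}czka's condition (Remark \ref{CharZero}). One would therefore like it to be the criterion over every field. This is false. In fact, over a general $K$ there is no algebraic criterion at all, because automatic continuity is not a property of the $K$-algebra $A$.

\begin{thm}\label{Main3}
Let $K=\FF_p(S)\Lt$, where $S$ is a set of $2^{\aleph_0}$ indeterminates.
\begin{enumerate}
\item There is an extension of nonarchimedean fields $K\subset L$ with $\dim\Omega_{L/K}=1$ such that every nonzero $K$-linear derivation of $L$ is discontinuous.
\item There is an artinian local $K$-algebra $(A,\mm)$ with $\Omega_{(A/\mm)/K}=0$ which carries two Banach $K$-algebra norms with the following properties. For the first norm, all $K$-linear differential operators between finitely generated modules are continuous. For the second, some $K$-linear derivation of $A$ is discontinuous.
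\end{enumerate}
\end{thm}

\noindent
Between this example and case (c), the answer depends on set theory.

\begin{thm}\label{Main4}
Let $K=\FF_p(S)\Lt$, where $S$ is a set of $\aleph_1$ indeterminates. If \textnormal{ZFC} is consistent, then it neither proves nor refutes the following statement: for every extension of nonarchimedean fields $K\subset L$ with $\dim\Omega_{L/K}<\infty$, all $K$-linear derivations of $L$ are continuous.
\end{thm}

By Theorem \ref{Main3}, a criterion valid for all $K$ and $A$ has to mention the topology. To state one, let $q$ be a power of $p$. For a $K$-algebra $B$ let $K[B^q]$ be the $K$-subalgebra generated by the $q$-th powers, and put
\begin{equation}\label{Dominion}
B_q=\{b\in B:\ 1\otimes b=b\otimes1\text{ in }B\otimes_{K[B^q]}B\}.
\end{equation}
This subalgebra is the dominion of $K[B^q]$ in the sense of Isbell \cite{Isbell}. If $B$ is a field, then $B_q=K[B^q]$.

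\begin{thm}\label{Main5}
For arbitrary $K$ of characteristic $p$ and arbitrary $A$, the following are equivalent:
\begin{enumerate}
\item All $K$-linear differential operators between finitely generated $A$-modules are continuous.
\item $\dim\Omega_{(A/\mm)/K}<\infty$ for every maximal ideal $\mm$, and $B_q$ is closed in $B$ for every artinian local quotient $B$ of $A$ and every power $q$ of $p$.
\end{enumerate}
\end{thm}

Thus Assumption \ref{Assumption} lists situations in which the closedness follows from the finiteness. We do not classify all such situations. In particular, we do not know whether the condition on the norms can be dropped from (c). It is a genuine restriction on $A$, since the norm of a Banach field need not be equivalent to a multiplicative one \cite[Example 2.15]{Kedlaya}.

\section{Earlier work and the method of proof}

The closest earlier work is \cite{Raczka}. It adapts the methods of Johnson \cite{Johnson} and Jewell--Sinclair \cite{JS} for complex Banach algebras, and shows in every characteristic that a discontinuous operator $M\to N$ forces $\Supp(M)\cap\Ass_A(N)$ to contain a maximal ideal of infinite codimension. We take two things from it. One is the concentration of discontinuity at maximal ideals, of which we reprove the case we need (Lemma \ref{Hump}). The other is the passage from a derivation of a residue field to an operator $M\to N$ (Proposition \ref{Discontinuous}). Continuous derivations of valued fields were studied earlier by van der Put \cite{vdP}.

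\medskip

After this reduction the problem concerns artinian algebras, whose residue fields may now be infinite over $K$. Here we use that a differential operator is linear over the $q$-th powers for large $q$. Yekutieli used this fact to prove automatic continuity for topological local fields in characteristic $p$ \cite[\S\S1.4, 2.1]{Yekutieli}, and our treatment of case (a) follows the same idea. In cases (b) and (c) we show that the graph of the operator is an analytic set, and apply a category argument of the kind behind Pettis' theorem and Schwartz's Borel graph theorem \cite{Kechris,Schwartz}. Case (d) rests on the analytic Nullstellensatz of Ducros \cite{Ducros}.

\medskip

The main construction of the paper is the proof of Theorem \ref{Main3}. We deform an embedding $K\to L$ one variable at a time, transfinitely often, until its image and $L^p$ generate $L$. A specialization argument shows that no unwanted linear relations appear at the limit stages. The last step, in which a discontinuous derivation produces a second complete norm on a square-zero extension, is a classical device; see \cite[Chapter 5]{Dales}.

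\section{Algebraic preliminaries}

Rings are commutative and unital, and $q>1$ always denotes a power of $p$. A field $L$ of characteristic $p$ is \emph{$F$-finite} if $[L:L^p]<\infty$. Modules of K\"ahler differentials are taken in the algebraic sense, without completion. For a field extension $K\subset L$, the theory of $p$-bases \cite[Theorem 26.5]{Matsumura} gives
\begin{equation}\label{pDegree}
\dim_L\Omega_{L/K}=n\iff[L:K[L^p]]=p^n,
\end{equation}
and the dimension is infinite if and only if the degree is. If $K$ is $F$-finite, then $K[L^p]$ is finite over $L^p$. In this case $\dim\Omega_{L/K}<\infty$ if and only if $L$ is $F$-finite.

\begin{lem}\label{Finite}
Let $B$ be an artinian local algebra over a field $K$ of characteristic $p$, and let $L$ be its residue field. If $\dim\Omega_{L/K}<\infty$, then $B$ is a finitely generated $K[B^q]$-module for all $q$. If $L$ is $F$-finite, then $B$ is a finitely generated $B^q$-module for all $q$.
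\end{lem}

\begin{proof}
By \eqref{pDegree} we can write $L=K[L^p][x_1,\dots,x_n]$. Substituting this equality into itself gives $L=K[L^q][x_1,\dots,x_n]$, so $L$ is a finitely generated module over $K[L^q]$, which is the image of $K[B^q]$. The first claim follows because $B$ has a finite filtration by ideals with quotients isomorphic to $L$. The second claim is the case $K=\FF_p$.
\end{proof}

\section{Topological preliminaries}

All norms are ultrametric, and module norms satisfy $\|ax\|\le\|a\|\|x\|$. We use the open mapping and closed graph theorems freely, together with the following facts.

\begin{prop}[{\cite[\S\S3.7.2, 3.7.3]{BGR}}]\label{Canonical}
A finitely generated module over a noetherian Banach $K$-algebra has a Banach module norm, unique up to equivalence. Its submodules are closed. Homomorphisms between such modules are continuous, the injective ones are closed embeddings, and the surjective ones are open.
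\end{prop}

A Banach space is \emph{of countable type} if it has a dense subspace of countable dimension.

\begin{prop}[{\cite[Theorems 3.16 and 4.8]{vanRooij}}]\label{HB}
Let $F$ be a nonarchimedean field.
\begin{enumerate}
\item An infinite-dimensional Banach $F$-space $V$ of countable type is isomorphic to the space $c_0(F)$ of null sequences. Every continuous linear form on a subspace of $V$ extends to a continuous linear form on $V$.
\item \textnormal{(Ingleton)} A continuous linear map from a subspace of any normed $F$-space to a spherically complete normed $F$-space has a continuous linear extension to the whole space.
\end{enumerate}
\end{prop}

For a metric space $X$, let $\dens X$ be the least infinite cardinal $\kappa$ such that $X$ has a dense subset of cardinality at most $\kappa$. It does not increase when we pass to a subspace. A \emph{Polish space} is a completely metrizable space of density $\aleph_0$. We call $\kappa\in\{\aleph_0,\aleph_1\}$ \emph{admissible} if no nonempty Polish space is a union of $\kappa$ meagre subsets. By Baire's theorem $\aleph_0$ is admissible. Martin's axiom together with $2^{\aleph_0}>\aleph_1$ implies that $\aleph_1$ is admissible \cite[Chapter II]{Kunen}.

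\section{Differential preliminaries}

Let $M,N$ be modules over a $K$-algebra $A$. The ring $A\otimes_KA$ acts on $\Hom_K(M,N)$ by $(a\otimes b)P=aPb$. Let $I$ be the ideal generated by the elements $1\otimes a-a\otimes1$, which act by $P\mapsto[P,a]=Pa-aP$. The map $P$ is a \emph{differential operator of order at most $d$} if $I^{d+1}P=0$.

\begin{lem}\label{Linear}
Let $P:M\to N$ be a differential operator.
\begin{enumerate}
\item If $P$ has order less than $q$, then it is linear over the subalgebra $A_q\supset K[A^q]$ defined in \eqref{Dominion}.
\item If $A$ is noetherian and $N$ is killed by a power of a maximal ideal $\mm$, then there is an $\mm$-primary ideal $\fa$ with $\fa N=0$ and $P(\fa M)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $1\otimes a^q-a^q\otimes1=(1\otimes a-a\otimes1)^q\in I^q$, the map $P$ is $K[A^q]$-linear. So for $x\in M$ the formula $a\otimes b\mapsto aP(bx)$ defines a map on $A\otimes_{K[A^q]}A$. For $b\in A_q$ this gives $P(bx)=bP(x)$.

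(2) Take $q$ larger than the order of $P$ and such that $\mm^qN=0$. Let $\fa$ be generated by the elements $a^q$ with $a\in\mm$. Then $P(a^qx)=a^qP(x)=0$ for all such $a$ and all $x\in M$.
\end{proof}

\begin{lem}\label{Delta}
Let $B$ be a $K$-algebra which is a finitely generated module over $C=K[B^q]$. Regard $T=B\otimes_CB$ as a $B$-module through the first factor. Then $T$ is finitely generated, and
\[
\Delta:B\to T,\qquad b\mapsto1\otimes b-b\otimes1,
\]
is a differential operator with kernel $B_q$.
\end{lem}

\begin{proof}
Only the fact that $\Delta$ is a differential operator needs an argument. It lies in $\Hom_C(B,T)$, on which $B\otimes_KB$ acts through $B\otimes_CB$. Let $x_1,\dots,x_n$ generate $B$ over $C$. The image of $I$ in $B\otimes_CB$ is generated by the elements $1\otimes x_i-x_i\otimes1$, whose $q$-th powers vanish. This image is therefore nilpotent.
\end{proof}

\section{Tools from classical functional analysis}

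We begin with two sufficient conditions for continuity.

\begin{lem}\label{OpenMapping}
Let $B$ be a Banach $K$-algebra, and let $C\subset B$ be either a closed $K$-subalgebra or the subring $B^q$. Let $M,N$ be Banach $B$-modules, with $M$ finitely generated over $C$. Then every $C$-linear map $P:M\to N$ is continuous.
\end{lem}

\begin{proof}
Let $m_1,\dots,m_s$ generate $M$ over $C$. In the first case the surjection $\Phi:C^s\to M$, $(c_j)\mapsto\sum c_jm_j$, is open. The map $P\Phi:(c_j)\mapsto\sum c_jP(m_j)$ is continuous, and hence so is $P$.

In the second case we argue in the same way with $\Phi:B^s\to M$, $(b_j)\mapsto\sum b_j^qm_j$. To see that this map is open, give $M$ the scalar multiplication $(c,x)\mapsto c^qx$ and the norm $\|x\|^{1/q}$. The topology is unchanged, and $\Phi$ becomes a continuous linear surjection of Banach $K$-spaces.
\end{proof}

\begin{lem}\label{Baire}
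Let $\kappa$ be admissible, and let $P:M\to N$ be an additive map of Banach $K$-spaces. If the graph of $P$ is a union of at most $\kappa$ continuous images of Polish spaces, then $P$ is continuous.
\end{lem}

\begin{proof}
Let $x_n\to0$ in $M$, and let $U\subset N$ be an open ball around $0$, which is an open subgroup. The closure $X$ of the subgroup generated by the $x_n$ is a Polish group.

Let $(g,h):Y\to M\times N$ be one of the given maps, so that $h=Pg$. The nonempty preimages under $h$ of the cosets of $U$ partition $Y$ into countably many open and closed sets $Y'$. Each set $Z=g(Y'\cap g^{-1}(X))$ is an analytic subset of $X$ with $P(Z-Z)\subset U$. Altogether we obtain at most $\kappa$ sets $Z$. They cover $X$, so one of them is not meagre. It has the Baire property \cite[Theorem 21.6]{Kechris}, and so $Z-Z$ is a neighbourhood of $0$ in $X$ by Pettis' theorem \cite[Theorem 9.9]{Kechris}. Thus $P(x_n)\in U$ for large $n$.
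\end{proof}

For the rest of this section $M$ and $N$ are finitely generated modules over a noetherian Banach $K$-algebra $A$. The next lemma is a special case of \cite[Theorem 1.3]{Raczka}. We give a direct gliding hump proof.

\begin{lem}\label{Hump}
If $\Ass_A(N)=\{\pp\}$ and $\pp$ is not maximal, then every differential operator $P:M\to N$ is continuous.
\end{lem}

\begin{proof}
By induction on the order we may assume that $[P,b]$ is continuous for all $b\in A$. Choose a maximal ideal $\mm\supset\pp$ and an element $a\in\mm\setminus\pp$. Then $a$ and all elements of $1+aA$ act injectively on $N$, so $\bigcap_na^nN=0$ by Krull's intersection theorem.

Suppose that $P$ is discontinuous. By the closed graph theorem there is a sequence $x_i\to0$ with $P(x_i)\to y\neq0$. Replacing $a$ by a nonzero scalar multiple of a power of $a$, we may assume that $y\notin aN$ and $\|a\|\le1$. Let $Q_n:N\to N/a^{n+1}N$ be the projection, where the target has the quotient norm. The map $Q_nPa^{n+1}=Q_n[P,a^{n+1}]$ is bounded, say by $C_n$ on the unit ball. The map $Q_nPa^n$ is unbounded, because
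\[
Q_nP(a^nx_i)=Q_n(a^nP(x_i))+Q_n[P,a^n](x_i)\longrightarrow Q_n(a^ny)\neq0.
\]
So we can choose successively $z_1,z_2,\ldots\in M$ with $\|z_n\|\le1/n$ and
\[
\|Q_nP(a^nz_n)\|>\max\Big\{n,\ C_n,\ \Big\|P\Big(\sum_{j<n}a^jz_j\Big)\Big\|\Big\}.
\]
Put $z=\sum_{j\ge1}a^jz_j$. For each $n$ we have $z=\sum_{j<n}a^jz_j+a^nz_n+a^{n+1}w_n$ with $\|w_n\|\le1$. Hence $\|P(z)\|\ge\|Q_nP(z)\|=\|Q_nP(a^nz_n)\|>n$ for all $n$, which is absurd.
\end{proof}

\begin{prop}\label{Reduction}
Suppose that some differential operator $P:M\to N$ is discontinuous. Then there are a maximal ideal $\mm\in\Supp(M)\cap\Ass_A(N)$, an $\mm$-primary ideal $\fa$, and a discontinuous differential operator between finitely generated $A/\fa$-modules.
\end{prop}

\begin{proof}
Primary decomposition gives an injection $N\to\bigoplus_iN_i$ into a finite sum of quotients of $N$, with $\Ass_A(N_i)=\{\pp_i\}\subset\Ass_A(N)$. It is a closed embedding, so some component $P_i:M\to N_i$ of $P$ is discontinuous. By Lemma \ref{Hump} the ideal $\mm=\pp_i$ is maximal, and a power of it kills $N_i$. For $\fa$ as in Lemma \ref{Linear}(2), the operator $P_i$ factors through a differential operator of $A/\fa$-modules $M/\fa M\to N_i$, which must be discontinuous. In particular $M/\fa M\neq0$, so $\mm\in\Supp(M)$.
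\end{proof}

\section{Differentials of Banach field extensions}

In this section $L$ is a Banach $K$-algebra which is a field.

\begin{lem}\label{InfiniteOmega}
If $\dim\Omega_{L/K}=\infty$, then $L$ has a discontinuous $K$-linear derivation.
\end{lem}

\begin{proof}
Choose $x_1,x_2,\ldots\in L$ with linearly independent differentials. After multiplying them by elements of $K^\times$ we may assume that $x_n\to0$. A linear form on $\Omega_{L/K}$ which sends every $dx_n$ to $1$ gives a derivation $\delta$ with $\delta(x_n)=1$ for all $n$.
\end{proof}

The next two lemmas show that in cases (c) and (d) the space $\Omega_{L/K}$ can be finite-dimensional only for simple reasons.

\begin{lem}\label{Density}
Assume that $L$ is a nonarchimedean field and $\dim\Omega_{L/K}<\infty$. Then $L$ is $F$-finite or $\dens L=\dens K$.
\end{lem}

\begin{proof}
Put $\kappa=\dens K$ and $F=L^p$, and assume that $[L:F]=\infty$. The field $F$ is complete, and the Frobenius is a homeomorphism $L\to F$. Let $z_1,\dots,z_s$ span $L$ over $K[L^p]$. The set $Z=Kz_1\cup\dots\cup Kz_s$ spans $L$ over $F$, and $\dens Z\le\kappa$.

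By Proposition \ref{HB}(1), $L$ contains a closed $F$-subspace isomorphic to $c_0(F)$. Let $e_1,e_2,\dots$ correspond to the standard basis. Let $F'$ be a spherically complete valued field containing $F$. By Proposition \ref{HB}(2) there are continuous $F$-linear maps $\varphi_n:L\to F'$ with $\varphi_n(e_j)=\delta_{nj}$. Let $F_1\subset F'$ be the closed subfield generated by $K^p$ and all the sets $\varphi_n(Z)$. Then $\dens F_1\le\kappa$. Any $y\in L$ is a finite sum $\sum\lambda_i\zeta_i$ with $\lambda_i\in F$ and $\zeta_i\in Z$, so all the elements $\varphi_n(y)$ lie in the finite-dimensional $F_1$-space $\sum F_1\lambda_i$.

Suppose that $F$ contains an infinite sequence $(c_n)$ which is linearly independent over $F_1$. After scaling by elements of $K^p$ we may assume that $c_n\to0$. Then $y=\sum c_ne_n$ satisfies $\varphi_n(y)=c_n$, which contradicts the previous paragraph. Hence $F$ lies in a finite-dimensional $F_1$-subspace of $F'$, and $\dens L=\dens F\le\kappa$.
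\end{proof}

Let $r=(r_1,\dots,r_n)$ be positive real numbers which are multiplicatively independent modulo $|K^\times|$. The series $\sum_{\nu\in\ZZ^n}a_\nu T^\nu$ with $a_\nu\in K$ and $|a_\nu|r^\nu\to0$ form a nonarchimedean field $K_r$ \cite[\S2.1]{Berkovich}. The analytic Nullstellensatz \cite[Th\'eor\`eme 2.7]{Ducros} states that a $K$-affinoid algebra which is a field is a finite extension of $K_r$ for some such $r$, where $n=0$ is allowed.

\begin{lem}\label{Affinoid}
Assume that $L$ is $K$-affinoid in the sense of Berkovich. Then $\dim\Omega_{L/K}<\infty$ if and only if $K$ is $F$-finite or $[L:K]<\infty$.
\end{lem}

\begin{proof}
Write $L$ as a finite extension of $E=K_r$. Then $K[L^p]$ is finite over $K[E^p]$, so by \eqref{pDegree} we have $\dim\Omega_{L/K}<\infty$ if and only if $[E:K[E^p]]<\infty$. This holds if $n=0$. It also holds if $K$ is $F$-finite, since a basis of $K$ over $K^p$ multiplied by the monomials $T^\nu$ with $0\le\nu_i<p$ then spans $E$ over $E^p$.

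Now let $n\ge1$ and $[K:K^p]=\infty$. Choose distinct elements $e_{ij}$, $i,j\ge1$, of a $p$-basis of $K$ over $K^p$. Multiplying the members of the $p$-basis by nonzero $p$-th powers, we may assume that the series
\[
f_i=\sum_{j\ge1}e_{ij}T_1^j
\]
belong to $E$. It suffices to show that they are linearly independent over $K[E^p]$.

Suppose that $\sum_{i\le m}g_if_i=0$ with $g_i\in K[E^p]$. There is a finite subset $\Sigma$ of the $p$-basis such that all coefficients of the $g_i$ lie in the complete field $H=K^p(\Sigma)$. Thus $g_i\in H_r$. Choose $j_0$ with $e_{ij_0}\notin\Sigma$ for all $i$. The elements $e_{1j_0},\dots,e_{mj_0}$ are linearly independent over $H$ modulo the span of the $e_{ij}$ with $i\le m$ and $j<j_0$. The closed $H$-span $V\subset K$ of all the $e_{ij}$ is of countable type. By Proposition \ref{HB}(1) it has continuous $H$-linear forms $\varphi_1,\dots,\varphi_m$ with
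\[
\varphi_a(e_{ij_0})=\delta_{ai},\qquad\varphi_a(e_{ij})=0\qquad(i\le m,\ j<j_0).
\]
Applied to coefficients, they are $H_r$-linear, so $\sum_ig_i\varphi_a(f_i)=0$ for all $a$. But $\det(\varphi_a(f_i))$ is a power series in $T_1$ with lowest term $T_1^{mj_0}$. It is nonzero, so all $g_i$ vanish.
\end{proof}

\begin{rmk}\label{CharZero}
In characteristic zero, $\dim\Omega_{L/K}$ is the transcendence degree, and it is finite only if $[L:K]<\infty$. Indeed, if $[L:K]=\infty$, then $L$ contains a transcendental element $x$ by \cite[Proposition 7.1]{Raczka}, and we may take $\|x\|\le1$. Evaluation at $x$ embeds the Tate algebra $K\langle X\rangle$ in $L$, because each nonzero ideal of $K\langle X\rangle$ contains a nonzero polynomial. For small $c\in K^\times$ the series $\exp(cX^n)$, $n\ge1$, are algebraically independent elements of $K\langle X\rangle$.
\end{rmk}

\section{A transfinite deformation of a field embedding}

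Let $\cc=2^{\aleph_0}$, viewed as an initial ordinal. In this section $S$ is a set of $\cc$ indeterminates, $k=\FF_p(S)$ and $K=k\Lt$. Fields of Laurent series carry the $t$-adic norm. Our aim is the following result.

\begin{prop}\label{Construction}
There are a nonarchimedean field $L$, an isometric embedding $\iota:K\to L$, and an element $s_0\in S$ with the following properties:
\begin{enumerate}
\item $L=\iota(K)[L^p]$.
\item $L$ has degree $p$ over $\iota(K')[L^p]$, where $K'=\FF_p(s_0^p,\,S\setminus\{s_0\})\Lt$.
\item There is a discontinuous derivation $D:L\to L$ with $D\iota=\iota\partial$, where $\partial:K\to K$ applies $\partial/\partial s_0$ to each coefficient.
\end{enumerate}
\end{prop}

We first describe the construction. Take new indeterminates $v_\alpha$, $\alpha<\cc$. For $\alpha\le\cc$ put
\[
l_\alpha=k^{1/p}(v_\beta:\beta<\alpha),\qquad L_\alpha=l_\alpha\Lt,
\]
and set
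\[
l=l_\cc,\qquad L=L_\cc,\qquad F=l^p\Lt=L^p(t).
\]
Note that $k\subset l^p\subset F$ and that $F$ is closed in $L$. Let $u_0,u_1,\ldots\in l_0$ be the $p$-th roots of distinct elements of $S$. We list all the elements of $l\Pt$ as $(y_\alpha)_{\alpha<\cc}$, with repetitions allowed, in such a way that
\begin{equation}\label{List}
y_\alpha\in l_\alpha\Pt\ \text{ for all }\alpha,\qquad y_0=u_0,\qquad y_n=u_0+t^nu_n\ \text{ for }0<n<\omega.
\end{equation}
This is possible because $l\Pt$ has cardinality $\cc$ and $\cc$ has uncountable cofinality: for $\alpha\ge\omega$, start from a list in which every element occurs $\cc$ times, and replace by $0$ the entries which violate the first condition.

By recursion we declare each $\alpha<\cc$ to be either \emph{active} or \emph{idle}, and we attach distinct elements $s_\alpha\in S$ to the active ordinals. Suppose that this has been done below some $\alpha\le\cc$. Define $\iota_\alpha:K\to L_\alpha$ by
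\begin{equation}\label{Iota}
\iota_\alpha(s_\beta)=s_\beta+tv_\beta^py_\beta\ \text{ for active }\beta<\alpha,\qquad\iota_\alpha(s)=s\ \text{ for all other }s\in S.
\end{equation}
A nonzero polynomial $g\in\FF_p[S]$ is sent to a power series with constant term $g$, which is a unit. So \eqref{Iota} defines a homomorphism $k\to l_\alpha\Pt$, and $\sum a_nt^n\mapsto\sum\iota_\alpha(a_n)t^n$ is an isometric embedding of $K$. Let $E_\alpha\subset L$ be the $F$-linear span of $\iota_\alpha(K)$. It is a ring between $L^p$ and $L$, hence a field. For $\alpha<\cc$ we continue as follows.
\begin{itemize}
\item If $y_\alpha\in E_\alpha$, then $\alpha$ is idle. We choose a countable set $S_\alpha\subset S$ such that $y_\alpha$ lies in the $F$-span of $\iota_\alpha(\FF_p(S_\alpha)\Lt)$.
\item If $y_\alpha\notin E_\alpha$, then $\alpha$ is active. We choose $s_\alpha\in S$ different from all earlier $s_\beta$ and outside all earlier sets $S_\beta$. Fewer than $\cc$ elements are excluded, so this can be done.
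\end{itemize}
This completes the recursion. We put $\iota=\iota_\cc$.

\begin{lem}\label{Surjective}
We have $E_\cc=L$.
\end{lem}

\begin{proof}
If $\alpha$ is active, then $y_\alpha=(\iota(s_\alpha)-s_\alpha)/(tv_\alpha^p)\in E_\cc$. If $\alpha$ is idle, then no element of $S_\alpha$ is chosen at a later stage. Hence $\iota$ and $\iota_\alpha$ agree on $\FF_p(S_\alpha)\Lt$, and again $y_\alpha\in E_\cc$. So the field $E_\cc$ contains $l\Pt$.
\end{proof}

The factors $v_\beta^p$ in \eqref{Iota} are there to make linear independence persist through all later stages.

\begin{lem}\label{Specialization}
Let $\alpha\le\beta\le\cc$, let $f_1,\dots,f_m\in K$, and let $z_1,\dots,z_m\in L_\alpha$. If the elements $\iota_\alpha(f_i)z_i$ are linearly independent over $F$, then so are the elements $g_i=\iota_\beta(f_i)z_i$.
\end{lem}

\begin{proof}
\textit{Step 1. A specialization from $\iota_\beta$ to $\iota_\alpha$.} Order the group $\Gamma=\bigoplus_{\alpha\le\gamma<\cc}\ZZ$ so that the sign of a nonzero element is the sign of its nonzero entry of largest index. Let $w:l^\times\to\Gamma$ be the valuation given on polynomials in the $v_\gamma$, $\gamma\ge\alpha$, by
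\[
w\Big(\sum_\nu c_\nu v^\nu\Big)=\min\{\nu:c_\nu\neq0\},\qquad c_\nu\in l_\alpha.
\]
Let $O$ be its valuation ring and $\nn$ the maximal ideal, so that $O=l_\alpha\oplus\nn$. Reducing the coefficients modulo $\nn$ gives a ring homomorphism
\[
\spe:O\Lt\to L_\alpha
\]
which is the identity on $L_\alpha$. If $\gamma\ge\alpha$ and $a\in l_\gamma^\times$, then $w(a)$ is supported on indices less than $\gamma$, so $v_\gamma^pa\in\nn$. By \eqref{List}, all coefficients of $v_\gamma^py_\gamma$ thus lie in $\nn$. Hence $\iota_\beta(s)\in O\Pt$ and $\spe(\iota_\beta(s))=\iota_\alpha(s)$ for all $s\in S$. Nonzero elements of $\FF_p[S]$ are sent by $\iota_\beta$ to units of $O\Pt$, because $k^\times\subset O^\times$. It follows that
\[
\iota_\beta(K)\subset O\Lt,\qquad\spe\circ\,\iota_\beta=\iota_\alpha.
\]
In particular $g_i\in O\Lt$ and $\spe(g_i)=\iota_\alpha(f_i)z_i$.

\medskip\noindent
\textit{Step 2. Linear forms which commute with $\spe$.} Let $(b_j)$ be a basis of $l_\alpha$ over $l_\alpha^p$. Every $a\in l$ is uniquely a finite sum
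\[
a=\sum_{j,\nu}c_{j\nu}^p\,b_jv^\nu,\qquad c_{j\nu}\in l,
\]
where $\nu$ runs over the elements of $\Gamma$ with entries in $\{0,\dots,p-1\}$. Define $\psi_j(a)=c_{j0}^p$.

For $a\ne0$, the value $w(a)$ is the minimum of the values $pw(c_{j\nu})+\nu$ of the nonzero terms. Indeed, the terms of minimal value have the same $\nu$, as one sees modulo $p\Gamma$. Their leading parts cannot cancel, because the $b_j$ are linearly independent over the $p$-th powers of the residue field. So if $a\in O$, then all terms lie in $O$, and those with $\nu\neq0$ lie in $\nn$. Thus $\psi_j$ preserves $O$ and commutes with the reduction $O\to l_\alpha$.

Applying $\psi_j$ to coefficients, we obtain $F$-linear maps $\psi_j:L\to F$ which preserve $O\Lt$ and commute with $\spe$.

\medskip\noindent
\textit{Step 3. Conclusion.} Put $F_\alpha=l_\alpha^p\Lt\subset F$. The restrictions $\psi_j:L_\alpha\to F_\alpha$ are $F_\alpha$-linear and their kernels have zero intersection. The elements $\spe(g_i)$ are linearly independent over $F_\alpha$, so there are indices $j_1,\dots,j_m$ with
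\[
0\neq\det\big(\psi_{j_a}(\spe g_i)\big)=\spe\det\big(\psi_{j_a}(g_i)\big).
\]
Hence $\det(\psi_{j_a}(g_i))\neq0$, and the $g_i$ are linearly independent over $F$.
\end{proof}

For $\alpha\le\cc$ put
\[
K_\alpha=k_\alpha\Lt,\qquad k_\alpha=k^p\big(S\setminus\{s_\beta:\beta<\alpha\text{ active}\}\big).
\]
These fields decrease with $\alpha$. By \eqref{Iota} we have $\iota_\alpha(K_\alpha)\subset F$, and we regard $F$ as a $K_\alpha$-algebra through $\iota_\alpha$.

\begin{lem}\label{Injective}
For every $\alpha\le\cc$ the map $K\otimes_{K_\alpha}F\to L$, $f\otimes\lambda\mapsto\iota_\alpha(f)\lambda$, is injective.
\end{lem}

\begin{proof}
The claim says that $\iota_\alpha$ sends $K_\alpha$-linearly independent families to $F$-linearly independent families. It is enough to check this for one basis of $K$ over $K_\alpha$. We use transfinite induction. The case $\alpha=0$ is trivial, as $K_0=K$.

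\medskip\noindent
\textit{From $\alpha$ to $\alpha+1$.} If $\alpha$ is idle, nothing changes. Let $\alpha$ be active, and let $(f_i)$ be a basis of $K$ over $K_\alpha$. Then the elements $f_is_\alpha^b$, $0\le b<p$, form a basis of $K$ over $K_{\alpha+1}$. Since $y_\alpha\notin E_\alpha$ and $y_\alpha^p\in F$, the powers $y_\alpha^b$, $0\le b<p$, are linearly independent over $E_\alpha$. By the inductive hypothesis the elements $\iota_\alpha(f_i)y_\alpha^b$ are therefore linearly independent over $F$. By Lemma \ref{Specialization}, so are the elements $\iota_{\alpha+1}(f_i)y_\alpha^b$. Finally,
\[
\iota_{\alpha+1}(f_is_\alpha^b)=\iota_{\alpha+1}(f_i)\,(s_\alpha+tv_\alpha^py_\alpha)^b,
\]
and the powers of $s_\alpha+tv_\alpha^py_\alpha$ are obtained from those of $y_\alpha$ by an invertible triangular matrix over $F$. This proves the claim for $\alpha+1$.

\medskip\noindent
\textit{A limit ordinal $\beta\le\cc$.} The monomials in $S$ with exponents less than $p$ form a basis of $k$ over $k^p$, and each $k_\alpha$ is spanned by a subset of them. This shows that $k_\beta=\bigcap_{\alpha<\beta}k_\alpha$, and so $K_\beta=\bigcap_{\alpha<\beta}K_\alpha$.

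Let $f_1,\dots,f_m\in K$ be linearly independent over $K_\beta$. The dimension of their $K_\alpha$-span is non-decreasing in $\alpha$. Let $r$ be its maximum over $\alpha<\beta$, attained at $\alpha_0$. After renumbering, $f_1,\dots,f_r$ is a basis of this span for $\alpha=\alpha_0$, and hence for all $\alpha_0\le\alpha<\beta$. If $r<m$, then the coordinates of $f_m$ in this basis do not depend on $\alpha$, by their uniqueness over $K_{\alpha_0}$. They would then lie in $K_\beta$, which is impossible. So $r=m$. By the inductive hypothesis the elements $\iota_{\alpha_0}(f_i)$ are linearly independent over $F$, and by Lemma \ref{Specialization} so are the elements $\iota_\beta(f_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Construction}]
We first check that every $n<\omega$ is active. If $0,\dots,n-1$ are active, then $K=K_n(s_0,\dots,s_{n-1})$, and therefore
\[
E_n=F(y_0,\dots,y_{n-1})=F(u_0,\dots,u_{n-1}).
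\]
The derivation $\partial/\partial u_n$, applied to coefficients, kills this field but not $y_n$. So $n$ is active. In particular $s_0$ is defined and $K_\cc\subset K'$.

By Lemmas \ref{Surjective} and \ref{Injective}, the embedding $\iota$ induces an isomorphism
\begin{equation}\label{Iso}
K\otimes_{K_\cc}F\xrightarrow{\ \sim\ }L.
\end{equation}
Since $F=L^p(t)$ and $t\in\iota(K')$, this gives (1). It also identifies $\iota(K')[L^p]$ with $K'\otimes_{K_\cc}F$, and (2) follows from $[K:K']=p$.

The derivation $\partial$ is $K_\cc$-linear. Let $D$ correspond to $\partial\otimes\mathrm{id}$ under \eqref{Iso}. Then $D\iota=\iota\partial$ and $D(F)=0$. Applying $D$ to $\iota(s_n)=s_n+tv_n^py_n$, whose first summand lies in $F$, we get
\[
D(y_0)=\frac1{tv_0^p},\qquad D(y_n)=0\ \text{ for }0<n<\omega.
\]
As $y_n\to y_0$ by \eqref{List}, the derivation $D$ is discontinuous.
\end{proof}

\section{Discontinuous differential operators}

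\begin{prop}\label{Discontinuous}
Let $M,N$ be finitely generated modules over a noetherian Banach $K$-algebra $A$. If some maximal ideal $\mm\in\Supp(M)\cap\Ass_A(N)$ satisfies $\dim\Omega_{(A/\mm)/K}=\infty$, then there is a discontinuous differential operator $M\to N$ of order one.
\end{prop}

\begin{proof}
We follow \cite[Proposition 8.1]{Raczka}. The assumption on $\mm$ provides an $A$-linear surjection $\rho:M\to A/\mm$ and an $A$-linear injection $j:A/\mm\to N$. Lemma \ref{InfiniteOmega} provides a discontinuous $K$-linear derivation $\delta$ of $A/\mm$. The composite $j\delta\rho$ is a differential operator of order at most one. It is discontinuous because $\rho$ is open and $j$ is a closed embedding. In particular it is not of order zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
We use the notation of Proposition \ref{Construction}.

(1) The field $K'$ is isometrically isomorphic to $K$, so it suffices to consider the extension $\iota:K'\to L$. By \eqref{pDegree} we have $\dim\Omega_{L/K'}=1$. The derivation $D$ is $K'$-linear because $\partial$ kills $K'$. Every nonzero $K'$-linear derivation of $L$ is thus of the form $aD$ with $a\in L^\times$, and is discontinuous.

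(2) Identify $K$ with $\iota(K)$, and let $A=L[\varepsilon]/(\varepsilon^2)$. Since $L=K[L^p]$, we have $\Omega_{L/K}=0$ and $K[A^q]=K[L^q]=L$ for all $q$. Define
\[
\|a+b\varepsilon\|_1=\max\{|a|,|b|\},\qquad\|a+b\varepsilon\|_2=\max\{|a|,|b+D(a)|\}.
\]
The first is a Banach $K$-algebra norm for which $L$ is closed in $A$. By Lemma \ref{Linear}, every $K$-linear differential operator between finitely generated $A$-modules is $L$-linear. By Lemma \ref{OpenMapping} it is continuous for the topologies defined by $\|\ \|_1$.

The second norm is the pullback of the first by the ring automorphism $a+b\varepsilon\mapsto a+(b+D(a))\varepsilon$, so it is complete and submultiplicative. For $c\in K$ we have $|D(c)|=|\partial c|\le|c|$, and hence $\|c\|_2=|c|$. Applying this to $c$ and $c^{-1}$ gives $\|cx\|_2=|c|\,\|x\|_2$ for $x\in A$. So $\|\ \|_2$ is also a Banach $K$-algebra norm.

The map $a+b\varepsilon\mapsto b\varepsilon$ is a $K$-linear derivation of $A$. Choose $a_n\to0$ in $L$ with $D(a_n)\not\to0$. The elements $a_n-D(a_n)\varepsilon$ tend to zero for $\|\ \|_2$, but their images $-D(a_n)\varepsilon$ do not.
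\end{proof}

\section{Criteria for automatic continuity}

We return to an arbitrary nonarchimedean field $K$ of characteristic $p$.

\begin{prop}\label{Local}
Let $B$ be an artinian local Banach $K$-algebra whose residue field $L$ satisfies $\dim\Omega_{L/K}<\infty$. Assume one of the following:
\begin{enumerate}
\item[(i)] $[L:K]<\infty$;
\item[(ii)] $L$ is $F$-finite;
\item[(iii)] $\dens L\le\kappa$ for an admissible $\kappa$.
\end{enumerate}
Then every $K$-linear differential operator $P:M\to N$ between finitely generated $B$-modules is continuous.
\end{prop}

\begin{proof}
By Lemma \ref{Linear} the map $P$ is $K[B^q]$-linear for some $q$. In case (i) the space $M$ has finite dimension over $K$, so $P$ is continuous. In case (ii) the module $M$ is finitely generated over $B^q$ by Lemma \ref{Finite}, and Lemma \ref{OpenMapping} applies.

Consider case (iii). By Lemma \ref{Finite} there are generators $m_1,\dots,m_s$ of $M$ over $K[B^q]$. Every element of $K[B^q]$ is a finite sum $\sum c_ib_i^q$ with $c_i\in K$ and $b_i\in B$. So the graph of $P$ is the union over $n$ of the images of the continuous maps
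\[
(K\times B)^{ns}\to M\times N,\qquad(c_{ij},b_{ij})\mapsto\sum_{i=1}^n\sum_{j=1}^sc_{ij}b_{ij}^q\cdot\big(m_j,P(m_j)\big).
\]
The algebra $B$ has a finite filtration by closed ideals with quotients isomorphic to $L$. Hence $\dens K\le\dens B\le\kappa$, and $(K\times B)^{ns}$ is a complete metric space of density at most $\kappa$. If $\kappa=\aleph_0$, it is Polish. If $\kappa=\aleph_1$, it is a union of $\aleph_1$ Polish subspaces, namely the closures of the countable initial segments of a dense family indexed by $\omega_1$. In both cases $P$ is continuous by Lemma \ref{Baire}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
The implication (3)$\implies$(2) is Proposition \ref{Discontinuous}, and (2)$\implies$(1) is trivial. Assume (1). Take $\mm$ and $\fa$ as in Proposition \ref{Reduction}, and put $B=A/\fa$ and $L=A/\mm$. Suppose that $\dim\Omega_{L/K}<\infty$. We check that Proposition \ref{Local} applies to $B$.

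In case (a) the field $L$ is $F$-finite. In case (b) we have $\dens L=\aleph_0$. In case (c) one of these two conclusions holds by Lemma \ref{Density}. In case (d), Lemma \ref{Affinoid} shows that either $[L:K]<\infty$ or we are in case (a). So all differential operators between finitely generated $B$-modules are continuous, contrary to the choice of $B$. Hence $\dim\Omega_{L/K}=\infty$, and $\mm$ satisfies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
A $K$-linear derivation of $A/\mm$ is a differential operator between finitely generated $A$-modules, so (1)$\implies$(2). Lemma \ref{InfiniteOmega} gives (2)$\implies$(3), and Theorem \ref{Main2} gives (3)$\implies$(1). The last assertion was noted after \eqref{pDegree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
If $2^{\aleph_0}=\aleph_1$, the statement is false by Theorem \ref{Main3}(1). Assume instead Martin's axiom and $2^{\aleph_0}>\aleph_1$, so that $\aleph_1$ is admissible. The Laurent polynomials are dense in $K$, so $\dens K\le\aleph_1$. By Lemma \ref{Density}, every $L$ as in the statement is $F$-finite or has density at most $\aleph_1$. Proposition \ref{Local} with $B=L$ shows that the statement is true. Each of the two hypotheses is consistent relative to ZFC \cite{Kunen}.
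\end{proof}

\begin{proof}[Proof of Theorem \ref{Main5}]
Assume (1). Lemma \ref{InfiniteOmega} shows that $\dim\Omega_{(A/\mm)/K}<\infty$ for all $\mm$. Let $B$ be an artinian local quotient of $A$. By Lemmas \ref{Finite} and \ref{Delta}, $B_q$ is the kernel of a differential operator between finitely generated $A$-modules. This operator is continuous, so $B_q$ is closed.

Assume (2). By Proposition \ref{Reduction} it suffices to treat an operator $P:M\to N$ between finitely generated modules over an artinian local quotient $B$. By Lemma \ref{Linear} it is $B_q$-linear for some $q$. By Lemma \ref{Finite} the module $M$ is finitely generated over $K[B^q]$, and hence over the closed subalgebra $B_q$. So $P$ is continuous by Lemma \ref{OpenMapping}.
\end{proof}

\section{Examples}

\begin{ex}[Berkovich affinoid algebras]
Let $A$ be $K$-affinoid in the sense of Berkovich. By Theorem \ref{Main1} and Lemma \ref{Affinoid}, all $K$-linear differential operators between finitely generated $A$-modules are continuous if and only if $K$ is $F$-finite or $[A/\mm:K]<\infty$ for all maximal ideals $\mm$. So the difference between the affinoid algebras of Tate and those of Berkovich observed in \cite[Example 10.1]{Raczka} disappears over $F$-finite fields. Over any other field, each $K_r\neq K$ has a discontinuous $K$-linear derivation.
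\end{ex}

\begin{ex}[Extensions of a local field]
Let $K=\FF_p\Lt$. The fields $\FF_p(x_1,\dots,x_n)\Lt$ and the completed algebraic closure of $K$ are $F$-finite. Differential operators between finitely generated modules are therefore continuous over every artinian local Banach $K$-algebra with one of these residue fields. On the other hand, $\FF_p(x_1,x_2,\dots)\Lt$ is not $F$-finite, so it has a discontinuous $K$-linear derivation.
\end{ex}

\begin{ex}[An algebraic extension]
If $K$ is not $F$-finite, then $L=K^{1/p}$ is a complete algebraic extension of infinite degree with $K[L^p]=K$. By \eqref{pDegree} and Lemma \ref{InfiniteOmega} it has a discontinuous $K$-linear derivation.
\end{ex}

\begin{ex}[Additive operators]
If we drop $K$-linearity, there is an algebraic criterion for all $K$ and $A$: every $\FF_p$-linear differential operator between finitely generated $A$-modules is continuous if and only if $A/\mm$ is $F$-finite for all maximal ideals $\mm$. Indeed, choose $\pi\in K$ with $0<|\pi|<1$. An $\FF_p$-linear operator of order less than $q$ is $A^q$-linear, as in Lemma \ref{Linear}, and hence linear over the $F$-finite field $\FF_p(\!(\pi^q)\!)\subset K^q$. It remains to apply case (a) of Theorem \ref{Main1} over each of these fields.
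\end{ex}

\end{document}
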